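\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbf{Q}}
\def\sA{\mathcal{A}}
\def\sC{\mathcal{C}}
\def\sE{\mathcal{E}}
\def\sI{\mathcal{I}}
\def\sL{\mathcal{L}}
\def\sM{\mathcal{M}}
\def\sN{\mathcal{N}}
\def\sX{\mathcal{X}}
\def\sY{\mathcal{Y}}
\def\tM{{\tilde\sM}}
\def\tE{{\tilde\sE}}
\def\emb{\hookrightarrow}
\def\imm{\rightsquigarrow}
\def\sm{\smallsetminus}
\def\ii{\mathrm{i}}

\title{Immersions, translation structures and the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper proved that the moduli space of translation structures on the pointed open disk is locally compact and metrizable in the immersive topology. We determine this space up to homeomorphism: it is the Hilbert cube with one point removed, and its canonical disk bundle is trivial. We also determine the space of all pointed translation surfaces, of every topological type. It is obtained by gluing $\C^2$ to a punctured Hilbert cube along a cuspidal cubic.
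\end{abstract}
\maketitle

\section*{Introduction}

A \emph{translation structure} on a surface is a system of local coordinates in $\C$ which differ from one another by translations. In \cite{H1}, Hooper introduced the \emph{immersive topology} on the set $\tM$ of translation structures on the pointed open disk, and on the canonical disk bundle $\tE\to\tM$. His main theorem says that both spaces are locally compact and metrizable. In \cite{H2} he extended the topology to the set $\sM$ of all pointed translation surfaces, which includes the surfaces of infinite genus. In this article we identify all three spaces.

Let $\Q=[0,1]^{\mathbb N}$ be the Hilbert cube, and let $\Q^*=[0,\infty)\times\Q$. It is classical that $\Q^*$ is homeomorphic to $\Q$ minus a point.

\begin{theorem}\label{thm:disk}
The one-point compactification of $\tM$ is homeomorphic to $\Q$. There is a homeomorphism $\tM\times\C\to\tE$ which commutes with the projections to $\tM$. Thus $\tM\cong\Q^*$ and $\tE\cong\Q^*\times\R^2$.
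\end{theorem}

The same answer cannot hold for $\sM$, because flat tori form an open subset of dimension four. This turns out to be the only obstruction. For a discrete subgroup $\Lambda\subset\C$, put $g_2(\Lambda)=60\sum z^{-4}$ and $g_3(\Lambda)=140\sum z^{-6}$, summing over the non-zero $z\in\Lambda$. Let $\Sigma\subset\C^2$ be the cuspidal cubic $g_2^3=27g_3^2$.

\begin{theorem}\label{thm:all}
The space $\sM$ is homeomorphic to
$$\big(\C^2\times\{0\}\big)\cup\big(\Sigma\times\Q^*\big)\subset\C^2\times\Q^*.$$
The homeomorphism can be chosen to send each complete surface $\C/\Lambda$ to $\big(g_2(\Lambda),g_3(\Lambda),0\big)$, and to send the set of non-compact surfaces onto $\Sigma\times\Q^*$. In particular, $\sM$ is an absolute retract, and the non-compact surfaces form a Hilbert cube minus a point.
\end{theorem}

\section*{Annotated Table of Contents}

Sections \ref{sect:structures} and \ref{sect:walls} are used throughout. From \S\ref{sect:rectilinear} on, each section opens with its main statements and then proves them.

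\begin{itemize}
\item[\S\ref{sect:motivation}:] \textsc{Connections and motivation.} We review earlier work and explain why the obvious approaches fail.
\item[\S\ref{sect:structures}:] \textsc{Translation structures and their convergence.} We recall the topology, restate it in terms of almost isometric embeddings, and describe complete ends.
\item[\S\ref{sect:walls}:] \textsc{Walls.} We explain how to cut down all the surfaces in a family without losing continuity.
\item[\S\ref{sect:rectilinear}:] \textsc{Rectilinear approximation.} Compact subsets of $\sM$ admit small deformations into a countable union of finite-dimensional sets.
\item[\S\ref{sect:contracting}:] \textsc{Contracting neighborhoods.} Small neighborhoods in $\sM$ can be contracted, given an auxiliary choice which ranges over a convex set.
\item[\S\ref{sect:retracts}:] \textsc{Absolute retracts.} The two previous sections together imply that $\sM$ and $\tM$ are absolute retracts.
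\item[\S\ref{sect:cube}:] \textsc{Recognizing the Hilbert cube.} We identify $\tM$ and $\sM$.
\item[\S\ref{sect:bundle}:] \textsc{The canonical disk bundle.} We trivialize $\tE$.
\end{itemize}

\section{Connections and motivation}\label{sect:motivation}

The immersive topology was designed for taking limits of translation surfaces whose topological type is allowed to change. The articles \cite{H1,H2} establish its separation and compactness properties and the continuity of the natural operations. To our knowledge, the homeomorphism types of $\tM$ and $\sM$ had not been determined, nor had either space been shown to be locally contractible. One part of $\sM$ is well understood. The complete surfaces correspond to the discrete subgroups of $\C$, and Hubbard and Pourezza identified the space of these with $\C^2$ \cite{HP}; see also \cite[\S4]{BHK}. The copy of $\C^2$ in Theorem \ref{thm:all} is theirs. A different topology, on pointed translation surfaces with cone points, is used in \cite{BRV} to study random surfaces of high genus.

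Convergence in $\tM$ is a version of Carath\'eodory's kernel convergence, which has been studied for surfaces spread over the plane or sphere by Biswas and P\'erez-Marco \cite{BPM} and by Eremenko and Merenkov \cite{EM}. One might hope to identify $\tM$ with a space of locally univalent functions, but uniformization is not continuous on $\tM$ \cite[Appendix]{H1}. In \S\ref{sect:bundle} we restore continuity by passing to subsurfaces, an idea used for a particular sequence in \cite[\S3]{EM}.

One might also hope to deform each surface to a compact piece of itself. This fails in $\sM$. A punctured plane is a limit of large punctured tori, and in these tori the region outside a big circle is compact. That region cannot be removed by a small deformation, since a hole cannot appear from nothing in a continuous family. The same phenomenon occurs at poles of meromorphic $1$-forms of any order, and it accounts for most of the work in \S\ref{sect:rectilinear} and \S\ref{sect:contracting}. We dispose of such regions by inflating them. This requires a correction of residues, which is analogous to the modification differentials of \cite{BCGGM}.

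The general plan is the standard one for identifying infinite-dimensional spaces: prove that the space is an absolute retract, and apply a characterization theorem of Toru\'nczyk \cite{T2}. The hyperspace theorem of Curtis and Schori \cite{CS} is the model for results of this kind; for recent work on the Gromov--Hausdorff space, see \cite{Ishiki}. Our criterion for being a retract is an adaptation of a theorem of Haver \cite{Haver}.

\section{Translation structures and their convergence}\label{sect:structures}

\subsection{The immersive topology}
Our translation surfaces are connected and have a basepoint $o$. They have no cone points and need not be complete. The set of their isomorphism classes is $\sM$, and the simply connected ones, called \emph{planar surfaces}, form $\tM$. We write $\omega_S$ for the form $dz$ on $S$. Conversely, a continuous closed complex $1$-form which identifies each oriented tangent plane with $\C$ defines a translation structure. The derivative $Df$ of a map between translation surfaces is a field of real $2\times2$ matrices.

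An \emph{immersion} $\imm$ is a continuous map which preserves basepoints and is a translation in local coordinates. It is unique if its domain is path connected. An \emph{embedding} $\emb$ is an injective immersion. By a \emph{smooth} or \emph{Lipschitz embedding} we mean a topological embedding of that regularity, which need not be an immersion. Open and closed \emph{disks} are topological disks in translation surfaces with the basepoint in their interior. Following \cite{H2}, the topology on $\sM$ is generated by the sets of surfaces $S$ satisfying a condition of one of four types:
\begin{enumerate}
\item[(M1)] $D\imm S$, for a given closed disk $D$;
\item[(M2)] $U\not\imm S$, for a given open disk $U$;
\item[(M3)] there is $\iota:D\imm S$ and $o\in\iota(V)$, for a given closed disk $D$ and open $V\subset D^\circ$;
\item[(M4)] there is $\iota:D\imm S$ and $o\notin\iota(F)$, for a given closed disk $D$ and closed $F\subset D$.
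\end{enumerate}
The total space $\sE$ is the disjoint union of all $S\in\sM$. Its topology is generated by the projection to $\sM$ and by the sets $\bigcup\{\iota(V)\mid\iota:D\imm S,\ S\in\sM\}$, with $D$ and $V$ as in (M3). Its part over $\tM$ is $\tE$. We use the following foundational results.

\begin{theorem}[Hooper {\cite[\S\S3--5]{H2}}]\label{thm:hooper}
The spaces $\sM$ and $\sE$ are second countable and Hausdorff. The set $\{S:D\emb S\}$ is open for each closed disk $D$, and $\{S:U\emb S\}$ is compact for each open disk $U$. The image of $x\in U$ under $U\imm S$ is jointly continuous in $S$ and $x$. The actions of rotations and dilations on $\sM$ and $\sE$, the change of basepoint $\sE\to\sM$, and the passage to the universal cover $\sM\to\tM$ are continuous.
\end{theorem}

The topologies induced on $\tM$ and $\tE$ are those of \cite{H1}. Indeed, the theorem on open sets in \cite[\S6]{H1} shows that the inclusion $\tM\to\sM$ is continuous, and the compactness theorem of \cite[\S9]{H1} shows that it is proper. The additional generators for the two total spaces are the same.

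Let $B_r\subset\C$ be the open ball of radius $r$ about $0$. For $p\in S$, let $\delta(p)$ and $\rho(p)$ be the suprema of the radii $r$ for which $B_r$ immerses, respectively embeds, in $S$ with $0\mapsto p$. We write $p+v$ for the image of $v$. The number $\delta(p)$ is the distance from $p$ to the points added in the metric completion. It is infinite exactly when $S$ is complete. Otherwise $\delta$ decreases to zero at unit speed along some segment issuing from $p$, so $\delta$ has no local minimum.

By (M1), (M2) and Theorem \ref{thm:hooper}, the functions $\delta,\rho:\sE\to(0,\infty]$ are continuous. Put $\rho(S)=\rho(o)$. The sets $\{S:\rho(S)\ge r\}$ are compact, so $\sM$ is locally compact and metrizable; fix a metric. These sets shrink to $\{\C\}$ as $r\to\infty$. Hence dilation identifies $\sM$ with the open cone over $\{\rho=1\}$, with vertex $\C$. We will often work in the compact set
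$$\sX=\{S\in\sM:\rho(S)\ge1\}.$$
It is a retract of $\sM$: dilate each $S$ by the factor $\max\big(1,1/\rho(S)\big)$.

\subsection{Sequences and charts}
A \emph{comparison sequence} from $S$ to surfaces $S_n$ is a sequence of basepoint preserving, locally Lipschitz embeddings $f_n$ of open subsets of $S$ into $S_n$ with two properties:
\begin{enumerate}
\item Each compact subset of $S$ lies in the domain of $f_n$ for large $n$, and $Df_n\to I$ in $L^\infty$ on it.
\item There is a constant $C$ with $\limsup\delta\big(f_n(p)\big)\le C\delta(p)$ for all $p\in S$.
\end{enumerate}
Because $C$ is arbitrary, (2) is unaffected by uniformly bi-Lipschitz changes of the metrics.

\begin{proposition}[Convergence]\label{prop:convergence}
We have $S_n\to S$ if and only if there is a comparison sequence. In that case, points $p_n\in S_n$ converge to $p\in S$ in $\sE$ if and only if $p_n=f_n(q_n)$ for large $n$, with $q_n\to p$.
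\end{proposition}

\begin{proposition}[Charts]\label{prop:charts}
Let $K\subset S$ be a compact connected smooth subsurface with $o\in K^\circ$. Let $H$ be a vector space of smooth closed forms on $K$ which maps isomorphically onto $H^1(K;\C)$. For $T$ in an open neighborhood $N$ of $S$, there are forms $\eta_T\in H$ and basepoint preserving smooth embeddings $j_T:K\to T$ with
$$j_T^*\omega_T=\omega_S+\eta_T.$$
Here $\eta_T$ is continuous in $T$, $\eta_S=0$, and $j_S$ is the inclusion. The map $(T,x)\mapsto j_T(x)$ is continuous, and takes $N\times K^\circ$ homeomorphically onto an open subset of $\sE$.
\end{proposition}

We call $j$ a \emph{chart}. Charts show that $\sE$ is locally compact, hence metrizable, and that the tori are open in $\sM$.

\begin{proof}[Proof of Proposition \ref{prop:charts}]
Let $\tilde S$ be the universal cover. Any given closed disk in $\tilde S$ immerses in all $T$ near $S$; denote these immersions by $\iota_T$. Fix $r<\rho(S)/2$, and let $g$ be a deck transformation. For $T$ near $S$ there is a unique $v_T(g)\in B_r$ with $\iota_T\big(go+v_T(g)\big)=o$. Existence follows from (M3), uniqueness from $\rho(T)>2r$, and continuity in $T$ from (M3) again. By uniqueness of immersions,
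\begin{equation}\label{eq:deck}
\iota_T\big(gx+v_T(g)\big)=\iota_T(x)
\end{equation}
for $x$ in any given compact set, once $T$ is near enough to $S$. In particular, for given $g$ and $g'$ we have $v_T(gg')=v_T(g)+v_T(g')$ for $T$ near $S$.

Since $\pi_1(K)$ is finitely presented, the values of $v_T$ on generators define a class in $H^1(K;\C)$. For $T$ near $S$, this class agrees with $v_T$ on any prescribed finite set of loops. Let $\eta_T\in H$ represent it. Given $x\in K$, take a path $\gamma$ in $K$ from $o$ to $x$ whose length is less than the intrinsic diameter of $K$ plus one. Let $\tilde x$ be the endpoint of its lift, and set
$$j_T(x)=\iota_T\Big(\tilde x+\int_\gamma\eta_T\Big).$$
Different choices of $\gamma$ differ by loops in finitely many homotopy classes, so \eqref{eq:deck} shows that $j_T$ is well defined for $T$ near $S$. The formula for $j_T^*\omega_T$ and joint continuity follow. Openness follows from the definition of the topology on $\sE$ and the inverse function theorem.

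Finally, suppose $T_n\to S$ and $j_{T_n}(x_n)=j_{T_n}(y_n)$ with $x_n\ne y_n$. We may assume that $x_n$ and $y_n$ converge, and their limits agree because $\sE$ is Hausdorff. A short path from $x_n$ to $y_n$ then maps to a short loop with non-zero period. This contradicts the continuity of $\rho$. So $j_T$ is injective for $T$ near $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convergence}]
If $S_n\to S$, then charts on an exhaustion of $S$ and a diagonal argument give maps satisfying (1). They satisfy (2) because $\delta$ is continuous.

Conversely, let $f_n$ be a comparison sequence. Let $\varpi:\tilde S\to S$ be the universal cover and $D\subset\tilde S$ a closed disk. The primitive $g_n$ of $\varpi^*(f_n^*\omega_{S_n}-\omega_S)$ which vanishes at $o$ tends to zero uniformly near $D$. For large $n$, the image under $f_n$ of a small ball about a point of $\varpi(D)$ contains the concentric ball of half the radius. Therefore
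$$\iota_n=f_n\circ\varpi-g_n$$
is an immersion of $D$ into $S_n$, and $f_n^{-1}\circ\iota_n\to\varpi$ uniformly. Every immersion of a closed disk into $S$ factors through such a $D$. So the conditions of types (M1) and (M4) which hold for $S$ eventually hold for $S_n$. The same is true for (M3), since $\varpi(x)=o$ implies $\iota_n\big(x+g_n(x)\big)=o$.

For (M2), suppose an open disk $U$ immerses in infinitely many $S_n$. Let $\gamma$ be a path in $U$ from $o$, and choose $c>0$ so that $\delta\ge c$ along $\gamma$, as measured in $U$. Then $\delta\ge c$ along the images of $\gamma$ in these $S_n$. By the previous paragraph and (2), we have $\delta\ge c/C$ along the path in $S$ with the same development, for as long as that path exists. So it exists to the end, and $U\imm S$ by the monodromy theorem. Thus $S_n\to S$. The statement about $\sE$ follows from $f_n^{-1}\circ\iota_n\to\varpi$.
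\end{proof}

\subsection{Complete ends}
A \emph{pole end} is a half-open annulus $[t_0,\infty)\times\R/2\pi\Z$ with a translation structure of the form
\begin{equation}\label{eq:pole}
\omega=d\big(ate^{\ii k\theta}\big)+b\,d\theta,\qquad |a|=1,\quad b\in\C,\quad k\in\{0,1,2,\dots\}.
\end{equation}
Its circles $t=\mathrm{const}$ have period $2\pi b$ and turning number $k$, where we always take $t_0$ large. When $k=0$ it is a half-infinite cylinder.

\begin{proposition}\label{prop:ends}
A complete connected translation surface with compact piecewise smooth boundary is the union of a compact set and finitely many disjoint pole ends. Each end is determined near infinity by its period and turning number.
\end{proposition}
\begin{proof}
Capping off the boundary gives a complete Riemannian surface with compactly supported curvature. By Huber's theorem \cite{Huber}, it is conformally a closed surface with finitely many punctures. Completeness forces $\omega$ to have a pole at each puncture \cite[Lemma 9.6]{Osserman}, and the germ of a pole is determined by its order and residue \cite[\S6]{Strebel}. The model \eqref{eq:pole} is complete, so it is a pole of order $k+1$, and these models realize all orders and residues.
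\end{proof}

Let $K\subset S$ be a compact connected smooth subsurface with $o\in K^\circ$. A component $V$ of $S\sm K^\circ$ is incomplete if and only if $\inf_V\delta=0$. This happens as soon as $V$ contains a point where $\delta<\min_{\partial V}\delta$. We call $K$ \emph{adapted} if every such component is incomplete or is a pole end. By Proposition \ref{prop:ends}, every compact set lies in the interior of an adapted subsurface.

\section{Walls}\label{sect:walls}

A \emph{family} is a continuous map $b\mapsto T_b$ from a metric space $B$ to $\sM$. Its total space is the pullback of $\sE$. A \emph{wall} is a closed subset $Z$ of the total space which misses the basepoints and is lower semicontinuous: if $b_n\to b$, then each point of the fiber $Z_b$ is a limit of points of $Z_{b_n}$. The \emph{visible part} of $T_b$ is the component of $T_b\sm Z_b$ containing $o$.

\begin{lemma}\label{lem:wall}
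The visible parts determined by a wall form a family.
\end{lemma}
\begin{proof}
Let $b_n\to b$, and restrict a comparison sequence $f_n$ to the visible part of $T_b$. Since $Z$ is closed, each compact connected subset of it containing $o$ is eventually mapped into the visible part of $T_{b_n}$. In the visible part, $\delta(p)$ is replaced by $\min\big(\delta(p),\operatorname{dist}(p,Z_b)\big)$. Lower semicontinuity gives $\limsup\operatorname{dist}\big(f_n(p),Z_{b_n}\big)\le\operatorname{dist}(p,Z_b)$. Now apply Proposition \ref{prop:convergence}.
\end{proof}

The basic example comes from a continuous function $u$ on the total space, with values in $(0,\infty]$, whose restrictions to fibers have no finite local minimum. The sets $\{u\le s\}$ are lower semicontinuous in $(b,s)$, because each of their points is a limit of points in the same fiber with $u<s$. So they form a wall as long as they miss the basepoints, and this wall is empty for $s=0$. We may take $u=\delta$.

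\begin{lemma}[Cutting Lemma]\label{lem:cut}
Let $T_b$ be a family over a compact space $B$. Let $K$ be a compact connected smooth subsurface of a surface $K^+$ without boundary. Suppose that $j_b:K^+\to T_b$ are smooth embeddings, jointly continuous as a map on $B\times K^+$, with $o\in j_b(K^\circ)$. Let $\Gamma$ be a union of boundary circles of $K$. Assume that for every $b$, each circle of $j_b(\Gamma)$ lies in an incomplete component of $T_b\sm j_b(K^\circ)$. Then there is a wall $Z$ over $B\times[0,1]$ with
$$Z_{b,0}=\emptyset\qquad\text{and}\qquad Z_{b,\tau}\cap j_b(K)\subset j_b(\Gamma)\subset Z_{b,1}.$$
\end{lemma}
\begin{proof}
Choose $s_0>0$ smaller than the minimum of $\delta$ on all the sets $j_b(K)$. First grow the wall $\{\delta\le s\}$ from $s=0$ to $s=s_0$.

Given $b_0\in B$ and a circle $c\subset\Gamma$, there is a path in $T_{b_0}$ which starts in $\{\delta<s_0\}$, avoids $j_{b_0}(K)$ until it reaches $j_{b_0}(c)$, and then runs around that circle. Such a path can be chosen continuously for $b$ near $b_0$: use $j_b$ in a collar of $c$, use a chart for the rest, and join the two parts by a short segment. By compactness we get finitely many families of paths $\gamma_{i,b}:[0,1]\to T_b$, defined over compact sets $B_i$, and continuous functions $\chi_i:B\to[0,1]$ supported in $B_i^\circ$. We arrange that for each $b$ and $c$, some path which runs around $j_b(c)$ has $\chi_i(b)=1$.

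Now add the sets $\gamma_{i,b}\big([0,\tau\chi_i(b)]\big)$ to $\{\delta\le s_0\}$, with $\tau$ going from $0$ to $1$. The union is closed. It is lower semicontinuous because nothing new is added where $\chi_i=0$.
\end{proof}

\section{Rectilinear approximation}\label{sect:rectilinear}

We call $T\in\sM$ \emph{rectilinear} if it is the interior of a complete translation surface whose boundary is compact, possibly empty, and made of finitely many horizontal and vertical segments. Unlike the rectangular unions of \cite{H1}, these surfaces may have pole ends.

\begin{theorem}[Approximation Theorem]\label{thm:approx}
For every $\epsilon>0$ there is a homotopy $h_\tau:\sX\to\sM$, starting at the inclusion and moving points by less than $\epsilon$, such that each $h_1(T)$ is a rectilinear open subsurface of $T$.
\end{theorem}

\begin{proposition}\label{prop:dimension}
The rectilinear surfaces lie in a countable union of finite-dimensional compact subsets of $\sM$.
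\end{proposition}

The homotopy is built from the following function on the total space $\sE_\sX$ over $\sX$. Its reciprocal plays a role like that of the subharmonic exhaustion functions of Greene and Wu \cite{GW}, except that it need not grow in pole ends.

\begin{proposition}\label{prop:u}
There is a continuous function $u:\sE_\sX\to(0,\infty]$ with $u\le\delta$ such that for each $T\in\sX$ and $s>0$:
\begin{enumerate}
\item $u|_T$ has no finite local minimum;
\item $T\cap\{u\ge s\}$ lies in the union of a compact set and finitely many pole ends of $T$;
\item if $s<u(o)$, then the component $T_s$ of $T\cap\{u>s\}$ containing $o$ has compact frontier in $T$.
\end{enumerate}
\end{proposition}

\subsection{A uniform exhaustion}
We orient boundary circles as boundaries. By the Gauss--Bonnet theorem, the Euler characteristic of a compact subsurface is then the sum of the turning numbers of its boundary circles.

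\begin{lemma}\label{lem:levels}
There is a proper continuous function $\nu:\sE_\sX\to[1,\infty)$ with the following property. Each $T\in\sX$ is exhausted by compact connected smooth subsurfaces $K_1,K_2,\dots$ with $K_m\subset K_{m+1}^\circ$ such that:
\begin{enumerate}
\item $m\le\nu\le m+2$ on $K_{m+1}\sm K_m^\circ$;
\item each boundary circle of $K_m$ has non-negative turning number or contains a point where $\delta<1/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct compact sets $C_m\subset C_{m+1}^\circ$ which exhaust $\sE_\sX$, starting with the set $C_1$ of basepoints. Given $C_m$ and $S\in\sX$, choose an adapted $K\subset S$ with $C_m\cap S\subset K^\circ$. From each boundary circle facing an incomplete component, push out a thin finger until the circle meets $\{\delta<1/m\}$. Now $K$ satisfies (2). For $T$ in a small compact neighborhood of $S$, the image $j_T(K)$ under a chart also satisfies (2), and it contains $C_m\cap T$ in its interior. Finitely many of these neighborhoods cover $\sX$. Let $C_{m+1}$ be a compact neighborhood of all the corresponding sets $j_T(K)$ and of the $m$-th term of some fixed compact exhaustion of $\sE_\sX$.

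For each $T$, let $K_m$ be one of the sets $j_T(K)$ from step $m$. Choose $\nu$ so that $\nu\le m$ on $C_m$ and $\nu\ge m$ off $C_m^\circ$.
\end{proof}

We call a component of $K_{m+1}\sm K_m^\circ$ a \emph{piece of level $m$}. Its \emph{descendants} are the pieces reached from it by repeatedly passing to an adjacent piece of the next level. A piece counts as its own descendant.

The compact set $\{m\le\nu\le m+2\}$ is covered by finitely many open subsets of $\{m-1<\nu<m+3\}$, each of which meets every fiber in a Euclidean ball of diameter less than one or not at all. Let $d_m\ge1$ bound their number. Then any two points of a piece of level $m$, in any $T\in\sX$, are joined by a path of length at most $d_m$ on which $m-1\le\nu\le m+3$. Fix a positive continuous function $G$ on $[0,\infty)$ with $G\le2^{-m}/d_m$ on $[m-1,m+3]$ for every $m$.

\subsection{Construction of the function}

\begin{proof}[Proof of Proposition \ref{prop:u}]
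Define the \emph{cost} of a piecewise smooth path $\gamma:[0,1]\to T$ to be
$$c(\gamma)=\delta\big(\gamma(0)\big)+\int_\gamma G(\nu)\,|\omega_T|+\max_{x\le y}\log\frac{\nu(\gamma(x))}{\nu(\gamma(y))}+\Big(\nu\big(\gamma(0)\big)^{-1/2}-\big(\max_\gamma\nu\big)^{-1/2}\Big).$$
Each of the four terms is non-negative, and none increases when $\gamma$ is replaced by an initial subpath. Let $u(p)$ be the infimum of the costs of paths ending at $p$. Constant paths show that $u\le\delta$.

\emph{Continuity.} A path can be carried to nearby fibers by a chart and extended by a short segment, so $u$ is upper semicontinuous. Now suppose that points $p_n\in T_n$ tend to $p\in T$, and that paths $\gamma_n$ of bounded cost end at $p_n$. The third term bounds $\nu$ on $\gamma_n$, and then the second term bounds the length of $\gamma_n$. Since $\nu$ is proper, the paths eventually lie in the image of a single chart based at $T$. Pulling them back to $T$ and extending them to $p$ changes their costs by $o(1)$. So $u$ is lower semicontinuous.

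\emph{Positivity and (1).} Suppose $u(p)<\infty$. Take a small closed ball $D$ about $p$ and a minimizing sequence of paths. If infinitely many of them meet $\partial D$, then stopping them there saves a definite amount in the second term, so $\min_{\partial D}u<u(p)$. Otherwise $u(p)\ge\min_D\delta$, and there are points arbitrarily near $D$ where $u\le\delta<\min_D\delta$. In both cases $u(p)>0$. Since $D$ is arbitrarily small, $p$ is not a local minimum.

\emph{Two estimates.} There is an absolute constant $C$ such that, if $p$ lies in a piece of level $m\ge2$, then
\begin{align}
u(q)&\le u(p)+C/m&&\text{for $q$ in the same piece},\label{eq:same}\\
u(q)&\le u(p)+C/\sqrt m&&\text{for $q$ in any descendant of that piece}.\label{eq:desc}
\end{align}
To see this, extend a path ending at $p$ through the successive pieces, using the paths which define the numbers $d_m$. The second term grows by at most $2^{1-m}$, and the third by at most $\log\frac{m+3}{m-1}$. The fourth grows by at most $(m-1)^{-1/2}$, and by at most $(m-1)^{-1/2}-(m+3)^{-1/2}$ if only one piece is used.

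\emph{Proof of (2).} Choose $m_0\ge2$ so that $1/m_0$ and $C/\sqrt{m_0}$ are less than $s/2$. Call a piece \emph{dark} if it is a descendant of a piece of level at least $m_0$ which meets $\{\delta<s/2\}$. By \eqref{eq:desc}, we have $u<s$ on dark pieces. For $m>m_0$, let $\Omega_m$ be the union of $K_{m_0}$ and the pieces of levels $m_0,\dots,m-1$ which are not dark. Then $\Omega=\bigcup_m\Omega_m$ contains $T\cap\{u\ge s\}$.

Darkness is inherited outward. So if $\Omega_m$ contains the outer side of a circle of $\partial K_n$, then it contains the inner side. It follows that $\Omega_m$ is connected, and that each of its boundary circles is a circle of some $\partial K_n$ with $n\ge m_0$, with the same orientation. If $n>m_0$, then $\delta\ge s/2>1/n$ on this circle, so its turning number is non-negative. By Gauss--Bonnet, $\chi(\Omega_m)$ is bounded below independently of $m$. Hence the number of boundary circles of $\Omega_m$ is bounded, and $\partial\Omega$ is compact. Since $\Omega$ is closed in $T$ and $\delta$ is bounded away from zero on it, $\Omega$ is complete. Now (2) follows from Proposition \ref{prop:ends}.

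\emph{Proof of (3).} We have $u=s$ on the frontier of $T_s$. If the frontier is not compact, then by (2) it contains points $p_n$ tending to infinity in a pole end $E$. Shrink $E$ so that $o\notin E$ and $\delta>s+1$ on $E$. Take paths $\gamma_n$ ending at $p_n$ with $c(\gamma_n)\le s+1/n$. They start outside $E$.

For large $m$, the set $K_m\cap E$ is a connected subsurface of the annulus $E$ containing $\partial E$. So one circle $c_m$ of $\partial K_m$ separates $\partial E$ from infinity in $E$. For large $n$ the path $\gamma_n$ crosses $c_m$. By the third term of the cost, $\nu\le e^{s+1}(m+2)$ on the part of $\gamma_n$ before the crossing. Stopping at the crossing and looking at the fourth term, we get
$$\min_{c_m}u\le c(\gamma_n)-\big(e^{s+1}(m+2)\big)^{-1/2}+\nu(p_n)^{-1/2}.$$
Let $n\to\infty$ and apply \eqref{eq:same} to the piece of level $m$ containing $c_m$. This gives
$$\max_{c_m}u\le s-\big(e^{s+1}(m+2)\big)^{-1/2}+C/m,$$
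which is less than $s$ for large $m$. Then $T_s$ does not cross $c_m$, contrary to the choice of the $p_n$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Choose $s>0$ so small that $u>2s$ at all basepoints, and that for every $T\in\sX$, each connected open subsurface of $T$ containing $T_{2s}$ is within $\epsilon$ of $T$. This is possible by compactness. Indeed, if $T^n\to T$ and $s_n\to0$, then a comparison sequence eventually maps each compact subset of $T$ into $T^n_{2s_n}$, and passing to a subsurface can only decrease $\delta$.

All our walls will lie in $\{u<2s\}$, and the homotopy will consist of their visible parts. First grow the sublevel set of $u$ from the empty set to $\{u\le s\}$.

Next let $p\in\sE_\sX$ have $u(p)=s$. By Proposition \ref{prop:u}(1), $p$ is interior to a small embedded square $q+[-r,r]^2$ with $u(q)<s$, on which $u<2s$ and $|\nu-\nu(p)|<1$. Using a chart, extend $q$ to a continuous section $q(T)$ over a compact neighborhood $N$ in $\sX$, keeping the squares embedded and keeping these three inequalities. Let $r(T)\in[0,r]$ be continuous, supported in $N^\circ$, and equal to $r$ near the surface containing $p$. The squares $q(T)+[-r(T),r(T)]^2$ then sweep out a compact neighborhood of $p$.

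For each $m$, choose finitely many such neighborhoods whose interiors cover the compact set $\{u=s,\ m\le\nu\le m+1\}$. Together they form a locally finite collection, with centers $q_i$ and sizes $r_i$. For $\tau\in[0,1]$ the sets
$$\{u\le s\}\cup\bigcup_i\Big(q_i(T)+\tau\,[-r_i(T),r_i(T)]^2\Big)$$
form a wall, because squares of size zero lie in $\{u<s\}$. This is the second half of the homotopy.

The final visible part $h_1(T)$ lies in $T_s$. A square which meets the closure of $T_s$ also meets its frontier, since the center of the square is outside that closure. This frontier is compact, so there are only finitely many such squares, and their interiors cover it. Hence the frontier of $h_1(T)$ is made of finitely many horizontal and vertical segments. Since $\delta\ge u>s$ on $T_s$, the closure of $h_1(T)$ in $T$ is complete. So $h_1(T)$ is rectilinear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dimension}]
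A pole end has arbitrarily small neighborhoods of infinity which are glued from finitely many half-strips and sectors. This is clear if $k=0$. If $k\ge1$, take the points $z_j=R\ii^j+2\pi bj/(4k)$ for $0\le j\le4k$ and large $R$, and draw a ray from $z_j$ in direction $\ii^j$. Two consecutive rays and the segment $[z_j,z_{j+1}]$ bound the union of a half-strip and a quadrant. Gluing these regions cyclically gives a complete end with the required period and turning number, and Proposition \ref{prop:ends} applies.

The completion of a rectilinear surface is therefore glued, edge to edge, from finitely many affine copies of a triangle, of $[0,1]\times[0,\infty)$ and of $[0,\infty)^2$. We may assume that $o$ is a vertex and that all rays are parametrized by arclength. There are countably many gluing patterns. For a fixed pattern, the translation structures which are affine on each cell form an open subset of a finite-dimensional vector space. Cover this open set by countably many compact cubes. It suffices to show that each cube has compact finite-dimensional image in $\sM$.

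Define a distance on $\sM$, with values in $[0,\infty]$, by
$$d_L(T,T')=\inf_f\log\Big(1+\max\big(\|Df-I\|_\infty,\|Df^{-1}-I\|_\infty\big)\Big),$$
where $f:T\to T'$ ranges over basepoint preserving bi-Lipschitz homeomorphisms. The triangle inequality holds. By Proposition \ref{prop:convergence}, convergence in $d_L$ implies convergence in $\sM$, so $d_L$ separates points. The cellwise affine maps show that each cube maps to $(\sM,d_L)$ in a Lipschitz way. Its image is thus $d_L$-compact with finite Hausdorff dimension, and so has finite topological dimension \cite[Chapter VII]{HW}. On a $d_L$-compact set the two topologies agree.
\end{proof}

\section{Contracting neighborhoods}\label{sect:contracting}

We will contract a neighborhood of $S$ by cutting each nearby surface along the circles which face incomplete parts of $S$, and inflating whatever lies beyond the other circles. The inflation depends on the choice of a closed $1$-form. We do not try to make this choice continuously, but keep all choices at once.

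\begin{theorem}[Contraction Theorem]\label{thm:contraction}
Let $U$ be a neighborhood of $S\in\sM$. There are a compact neighborhood $N\subset U$ of $S$ and a compact set $\hat N\subset N\times\ell^2$, with non-empty convex fibers over $N$, such that the projection $\hat N\to N$ is homotopic in $U$ to a constant.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Choices}
By Proposition \ref{prop:convergence}, there are a compact set $K_0\subset S$ containing $o$ and an $\epsilon\in(0,1)$ with the following property:
\begin{itemize}
\item[($*$)] A surface lies in $U$ if it admits a basepoint preserving locally Lipschitz embedding $f$ of a neighborhood of $K_0$ with $\|Df-I\|\le\epsilon$, and with $\delta\circ f\le2\delta$ on $K_0$.
\end{itemize}
Choose an adapted $K$ with $K_0\subset K^\circ$. Let $\Gamma$ be the union of its boundary circles which face incomplete components. The other components are pole ends $E_i=\{t\ge t_0\}$, with parameters $a_i,b_i,k_i$ as in \eqref{eq:pole}. If $S$ is incomplete, we increase $t_0$ until each $E_i$ is at distance more than $\max_{K_0}\delta$ from $K_0$. Then each $p\in K_0$ is joined to $\Gamma$ by a segment in $K$ of length less than $\delta(p)$. Write $\hat K=K\cup\bigcup_iE_i$, and let $K(r)$ be the union of $K$ and the parts $\{t\le r\}$ of the $E_i$. Interiors are taken in $S$.

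Let $R$ be a large number, depending only on $S$ and $K$, and put $L=\sqrt R$. Take a chart $j$ on a subsurface which contains $K(4R)$ in its interior and meets each $E_i$ in $\{t\le5R\}$. We require this subsurface to contain, for each circle of $\Gamma$, a path in $S\sm K^\circ$ from that circle to a point where $\delta<\min_{K(4R)}\delta$. We choose the forms in $H$ to be constant multiples of $d\theta$ in each $E_i$. Then $\eta_T$ extends to $\hat K$, and on $E_i$ we have
$$\omega_S+\eta_T=d\big(a_ite^{\ii k_i\theta}\big)+b_i(T)\,d\theta.$$
We use $j_T$ to regard $K(4R)$, with its coordinates, as a subset of $T$.

If $k_i\ge1$, then $E_i$ scaled by $1/R$ is close to a cone of angle $2\pi k_i$ in the range $R/4\le t\le5R$. So for large $R$, and then for all $T$ in a small enough compact neighborhood $N$ of $S$, the following hold in $T$:
\begin{enumerate}
\item[(a)] $|\eta_T|\le\epsilon$ on $\hat K$, $|b_i(T)-b_i|\le1$, and $\delta\circ j_T\le2\delta$ on $K_0$.
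\item[(b)] Each circle of $\Gamma$ lies in an incomplete component of $T\sm K(4R)^\circ$, and $\delta<L/2$ on $\Gamma$.
\item[(c)] $\delta>L$ on the annuli $\{R/2\le t\le4R\}$, and the $L$-neighborhoods of the annuli $\{R\le t\le2R\}$ lie in $K(3R)^\circ$.
\item[(d)] If $k_i=0$, then the circles $t=\mathrm{const}$ in the $i$-th annulus are closed geodesics of length less than $L/2$. If $k_i\ge1$, then $\rho>L$ on the $i$-th annulus $\{R/2\le t\le4R\}$.
\end{enumerate}

\subsection{Cutting}
By (b), the Cutting Lemma applies to $K(4R)$ and $\Gamma$ over $N$. After growing that wall, add to it the sets
$$\{\delta\le s\}\sm K(3R)^\circ,$$
with $s$ going from $0$ to $L$ and with $\delta$ measured in $T$. The result is still a wall. Indeed, by (c) an added point either lies on $\Gamma$, which is already in the wall, or lies outside $K(3R)$. In the second case it is a limit of points outside $K(3R)$ with $\delta<s$.

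Let $T^\flat$ be the final visible part. It contains $K(3R)^\circ$, it misses $\Gamma$, and its points outside $K(3R)^\circ$ have $\delta>L$ in $T$. By (a) and ($*$), the homotopy from $T$ to $T^\flat$ stays in $U$.

\subsection{Inflating forms}
Choose smooth non-decreasing functions $\phi_i$ on $[t_0,\infty)$ which vanish near $t_0$. For $t\ge R/2$ we require $\phi_i(t)=t$ if $k_i\ge1$, and $\phi_i(t)=1$ if $k_i=0$. Let $\alpha_0$ be the closed form on $\hat K$ which is zero on $K$ and is $d\big(a_i\phi_i(t)e^{\ii k_i\theta}\big)$ on $E_i$. For $\lambda\ge0$, let $\Theta_\lambda$ be the diffeomorphism of $\hat K$ which is the identity on $K$ and is $(t,\theta)\mapsto\big(t+\lambda\phi_i(t),\theta\big)$ on $E_i$. Then
\begin{equation}\label{eq:stretch}
\omega_S+\eta_T+\lambda\alpha_0=\Theta_\lambda^*(\omega_S+\eta_T).
\end{equation}

Any complex $1$-form on $T^\flat$ can be written $\alpha=A\omega_T$, where $A$ is a field of real $2\times2$ matrices. Given a constant $M$, let $\sA(T)$ be the set of closed forms $\alpha$ on $T^\flat$ such that:
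\begin{enumerate}
\item[(i)] $\alpha=\alpha_0$ on $K(R)^\circ$;
\item[(ii)] $\langle Av,v\rangle\ge0$ for all $v\in\R^2$, at each point outside $K(R)$;
\item[(iii)] $\|A\|\le M$, and $A$ is locally $M$-Lipschitz.
\end{enumerate}
This set is convex.

\begin{lemma}\label{lem:forms}
If $R$ is large enough, then there is an $M$ such that $\sA(T)\neq\emptyset$ for all $T\in N$.
\end{lemma}
\begin{proof}
Consider the components $W$ of $\{\delta>L/2\}\sm K(3R)^\circ\subset T$ which contain at least one of the circles $\{t=3R\}$. Let $J$ be the set of indices of the circles in $W$, and let $W^+$ be the union of $W$ and the adjacent annuli $\{R\le t\le3R\}$. The sets $W^+$ are disjoint and cover $T^\flat\sm K(R)^\circ$. So we may extend $\alpha_0$ to each $W^+\cap T^\flat$ separately.

For a fixed vector $v$ with $|v|<L/2$, the condition $p+v=p$ is open and closed in $p\in W$. By (d), either $k_i=0$ for all $i\in J$, or $k_i\ge1$ for all $i\in J$. In the first case we extend $\alpha_0$ by zero. In the second case no non-zero $v$ satisfies the condition, so $\rho\ge L/4$ on $W^+$. It then suffices to find a closed form $\xi$ on $W^+\cap T^\flat$ which equals $b_i(T)\,d\theta$ near each circle $\{t=R\}$, has operator norm $|\xi|\le1$, and obeys a Lipschitz bound independent of $T$. For then $\alpha=\omega_T-\xi$ is the required extension.

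Put $\kappa=L/100$ and choose a point $q\in W$. For each $i\in J$, join the point $(t,\theta)=(3R,0)$ on the $i$-th circle to $q$ by a sequence of points of $W$ with consecutive distances at most $\kappa$ in $T$. Use as few points as possible. Then non-consecutive points are more than $\kappa$ apart, so a ball of radius $2\kappa$ centered in $W^+$ contains a bounded number of them. Let $\sigma_i$ be the path which follows the ray $\theta=0$ from $t=R/2$ to $t=3R$, and then joins these points by shortest segments. Its length in any ball of radius $\kappa$ centered in $W^+$ is $O(\kappa)$.

Let $\varphi\ge0$ be a fixed smooth bump function, rescaled to have support in $B_\kappa$ and integral one. Define a real $1$-form on $W^+$ by
$$(\xi_i)_p(v)=\int\varphi\big(\sigma_i(\tau)-p\big)\det\big(\sigma_i'(\tau),v\big)\,d\tau,$$
where the integral is over the times at which $\sigma_i$ lies in the embedded $\kappa$-ball about $p$. Then $|\xi_i|=O(1/\kappa)$ and $|\nabla\xi_i|=O(1/\kappa^2)$, with absolute constants. By the fundamental theorem of calculus, only the endpoints of $\sigma_i$ contribute to $d\xi_i$. Thus $d\xi_i=-\varphi(q-p)\,dx\wedge dy$ on $W^+$.

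By (c), $\xi_i$ vanishes on the annuli $\{R\le t\le2R\}$ other than the $i$-th. On the $i$-th, it is supported near the ray, where it is the differential of a function increasing from $0$ to $1$ across the ray. So on this annulus $2\pi\xi_i-d\theta=dg_i$, with $|g_i|\le2\pi$. Fix a smooth function $\beta$ equal to one near $1$ and to zero near $2$, and put
$$\xi=\sum_{i\in J}b_i(T)\Big(2\pi\xi_i-d\big(\beta(t/R)\,g_i\big)\Big),$$
where the last term is extended by zero off the $i$-th annulus. This form has the required values near $t=R$ and a uniform Lipschitz bound. Its norm is $O(R^{-1/2})$, with a constant depending only on the $b_i$. So $|\xi|\le1$ for large $R$. Finally, $d\xi$ is supported in the $\kappa$-ball about $q$, and is proportional to $\sum_{i\in J}b_i(T)$.

If $W$ is compact, then it is a component of $T\sm K(3R)^\circ$. By (b), its boundary consists of the circles indexed by $J$. Stokes' theorem gives $\sum_{i\in J}b_i(T)=0$, so $\xi$ is closed.

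If $W$ is not compact, let $q$ leave every compact subset of $W$. Since $\delta>L$ on $W^+\cap T^\flat$, the closed $\kappa$-neighborhood of a compact subset of $W^+\cap T^\flat$ meets $W$ in a compact set. So the support of $d\xi$ eventually misses each such subset. By the Arzel\`a--Ascoli theorem, a subsequence of the forms $\xi$ converges to a closed form with the required properties.
\end{proof}

Let $\hat N$ be the set of pairs $(T,\alpha)$ with $T\in N$ and $\alpha\in\sA(T)$. Say that $(T_n,\alpha_n)\to(T,\alpha)$ if $T_n\to T$ and $A_n\circ f_n\to A$ locally uniformly, where $f_n$ is a comparison sequence from $T^\flat$ to $T_n^\flat$. Closedness and (i)--(iii) pass to such limits, so every sequence in $\hat N$ has a convergent subsequence by Arzel\`a--Ascoli.

To place $\hat N$ in $N\times\ell^2$, choose continuous compactly supported functions $\psi_l\ge0$ on the total space of the family $T^\flat$, so that the sets $\{\psi_l>0\}$ form a countable basis. Scale $\psi_l$ so that its integral over each fiber is at most $2^{-l}$. The map
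$$(T,\alpha)\mapsto\Big(T,\big({\textstyle\int_{T^\flat}}\psi_lA\big)_{l\ge1}\Big)$$
is injective, is affine on fibers, and preserves convergence. So it identifies $\hat N$, with its convergent sequences, with a compact subset of $N\times\ell^2$ having non-empty convex fibers.

\subsection{Inflation}
For $(T,\alpha)\in\hat N$, define
$$F_\lambda(T,\alpha)=(T^\flat,\omega_T+\lambda\alpha)\quad\text{for }0\le\lambda<\infty,\qquad F_\infty(T,\alpha)=(\hat K^\circ,\omega_S+\eta_T).$$
Outside $K(R)$ we have $|v|\le|(I+\lambda A)v|\le(1+\lambda M)|v|$, and inside we have \eqref{eq:stretch}. So for bounded $\lambda$, the forms $\omega_T+\lambda\alpha$ define translation structures which are uniformly bi-Lipschitz to the original ones.

We claim that $F$ is continuous on $\hat N\times[0,\infty]$. Let $(T_n,\alpha_n,\lambda_n)\to(T,\alpha,\lambda)$. If $\lambda<\infty$, take a comparison sequence $f_n$ from $T^\flat$ to $T_n^\flat$. In the new structures its derivative is
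$$(I+\lambda_nA_n\circ f_n)\,Df_n\,(I+\lambda A)^{-1},$$
which tends to $I$. The condition on $\delta$ survives the bi-Lipschitz change, so $f_n$ is still a comparison sequence.

If $\lambda=\infty$, use the maps $j_{T_n}\circ\Theta_{\lambda_n}^{-1}$ on $\Theta_{\lambda_n}\big(K(R)^\circ\big)$, or the identity when $\lambda_n=\infty$. Their domains exhaust $\hat K^\circ$. By \eqref{eq:stretch}, they pull the new forms back to $\omega_S+\eta_{T_n}$. In $F_\infty(T,\alpha)$ the function $\delta$ is the distance to $\Gamma$, and a path approaching $\Gamma$ maps to a path which leaves every compact subset of $T_n^\flat$. So these maps form a comparison sequence, which proves the claim.

We finish with the homotopy $(\hat K^\circ,\omega_S+\tau\eta_T)$, where $\tau$ goes from $1$ to $0$. It is continuous by Proposition \ref{prop:convergence}, and it ends at a constant. Every surface in the last two homotopies contains $K^\circ$, with a form within $\epsilon$ of $\omega_S$, and has been cut along $\Gamma$. The segments joining $K_0$ to $\Gamma$ therefore verify the bound on $\delta$ in ($*$); this bound is vacuous when $S$ is complete. So these homotopies stay in $U$, and Theorem \ref{thm:contraction} is proved. \qed

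\section{Absolute retracts}\label{sect:retracts}

Let $\sN\subset\sM$ be the closed set of non-compact surfaces, and let $\sC\subset\sM$ be the closed set of complete surfaces. We abbreviate absolute retract and absolute neighborhood retract to AR and ANR, and refer to \cite{vM} for their standard properties.

\begin{theorem}\label{thm:AR}
The spaces $\sM$, $\sN$ and $\tM$ are ARs.
\end{theorem}

Haver proved that a locally contractible countable union of finite-dimensional compacta is an ANR \cite{Haver}. We need a variant in which both hypotheses hold only approximately. The proof uses the covering property known as property C \cite{AG}. Give $\Q$ a metric with convex balls.

\begin{proposition}\label{prop:criterion}
A compact set $X\subset\Q$ is an ANR if it satisfies the following:
\begin{enumerate}
\item[(A)] The identity of $X$ is homotopic in $X$, by arbitrarily small homotopies, to maps whose images are countable unions of finite-dimensional sets.
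\item[(B)] Each neighborhood $U$ in $X$ of a point contains a compact neighborhood of that point which is contractible in every open subset of $\Q$ containing $U$.
\end{enumerate}
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $X_\eta$ be the open $\eta$-neighborhood of $X$ in $\Q$. An \emph{$\epsilon$-push} is a map to $\Q$, defined on a set containing $X$, which fixes $X$ pointwise and moves points by at most $\epsilon$.

\emph{Step 1.} For each $\epsilon>0$ there is an $\epsilon'\in(0,\epsilon/2)$ with the following property. For each $\eta>0$ there is an $\eta'\in(0,\eta)$ such that every subset of $X_{\eta'}$ of diameter at most $3\epsilon'$ is contractible in an open subset of $X_\eta$ of diameter at most $\epsilon/2$.

To see this, cover $X$ by the interiors of finitely many sets $N_i\subset U_i$ as in (B), with $\operatorname{diam}U_i<\epsilon/4$. Take $5\epsilon'$ less than a Lebesgue number of the cover. Given $\eta$, let $O_i$ be the open $\min(\eta,\epsilon/8)$-neighborhood of $U_i$ in $\Q$. A contraction of $N_i$ in $O_i$ extends to a contraction in $O_i$ of a neighborhood of $N_i$ in $\Q$. For small $\eta'$, each set in question lies in one of these neighborhoods.

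\emph{Step 2.} For each $\epsilon>0$ there is a closed neighborhood $W$ of $X$ which admits a $4\epsilon$-push into $X_\eta$ for every $\eta>0$.

Let $h$ be a map as in (A), for a homotopy moving points by less than $\epsilon$. Put $\epsilon_0=\epsilon$ and $\epsilon_k=\epsilon_{k-1}'$. The set $h(X)$ is a union of zero-dimensional sets $F_1,F_2,\dots$ \cite[Chapter III]{HW}. We can cover $F_k$ by pairwise disjoint open subsets of $\Q$ of diameter at most $\epsilon_k$. Pass to a finite subcover of $h(X)$ and shrink it. We get finite families $\mathcal D_1,\dots,\mathcal D_n$ of closed sets which meet $X$ and together cover an open neighborhood $V$ of $h(X)$. The members of $\mathcal D_k$ are disjoint and have diameter at most $\epsilon_k$. Extend $h$ to a map $\bar h:W\to V$ which moves points by less than $2\epsilon$, where $W$ is a closed neighborhood of $X$.

Now let $\eta=\eta_0$ be given. Let $\eta_k$ be the number provided by Step 1 for $\epsilon_{k-1}$ and $\eta_{k-1}$. Let $Y_k$ be the union of $X$ and the members of $\mathcal D_{k+1},\dots,\mathcal D_n$. We construct $\epsilon_k$-pushes $g_k:Y_k\to X_{\eta_k}$ by downward induction, starting with the identity on $Y_n=X$. For $D\in\mathcal D_k$, the set $g_k(D\cap Y_k)$ has diameter at most $3\epsilon_k$. So it is contractible in an open set $O\subset X_{\eta_{k-1}}$ of diameter at most $\epsilon_{k-1}/2$. By Borsuk's homotopy extension theorem, $g_k|_{D\cap Y_k}$ extends to a map $D\to O$. Since $O$ contains the non-empty set $D\cap X$, this map moves points by at most $\epsilon_k+\epsilon_{k-1}/2\le\epsilon_{k-1}$. These extensions define $g_{k-1}$.

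The map $g_0\circ\bar h:W\to X_\eta$ moves points by less than $3\epsilon$ and equals $h$ on $X$. Together with the homotopy from $h$ to the identity, it defines a map on $(W\times\{0\})\cup(X\times[0,1])$. Extend this to $\Phi:W\times[0,1]\to\Q$. Near the original domain, $\Phi(w,\tau)$ lies in $X_\eta$ and within $4\epsilon$ of $w$. So $w\mapsto\Phi\big(w,\chi(w)\big)$ is the required push, if $\chi:W\to[0,1]$ equals one on $X$ and is supported close enough to $X$.

\emph{Step 3.} Let $W_k$ be given by Step 2 for $\epsilon=2^{-k}$, and choose $2^{2-k}$-pushes $W_k\to W_{k+1}\cap X_{2^{-k}}$. Their compositions converge uniformly to a retraction $W_1\to X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AR}]
Embed $\sX$ in $\Q$, and let $r:\sM\to\sX$ be the retraction by dilation. It preserves rectilinear surfaces. So (A) holds for $\sX$, by Theorem \ref{thm:approx} and Proposition \ref{prop:dimension}.

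For (B), apply Theorem \ref{thm:contraction} to $r^{-1}(U)$, restrict to the part over $\sX$, and compose with $r$. We get a compact neighborhood $N\subset U$ in $\sX$, a compact set $\hat N\subset N\times\ell^2$ with non-empty convex fibers, and a homotopy in $U$ from the projection to a constant. By Tietze's theorem, this extends to a homotopy $N\times\ell^2\times[0,1]\to\Q$ from the projection to the same constant. Given an open set $O\supset U$, the extended homotopy keeps some neighborhood of $\hat N$ inside $O$. By Cellina's approximation theorem \cite{Cellina}, every neighborhood of a compact subset of $N\times\ell^2$ with non-empty convex fibers contains the graph of a continuous map $N\to\ell^2$. Restricting the homotopy to such a graph contracts $N$ in $O$.

Thus $\sX$ is an ANR. The dilates of the open set $\{\rho>1\}\subset\sX$ cover $\sM$, so $\sM$ is an ANR. It is a cone, hence an AR. Passage to the universal cover retracts it onto $\tM$.

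On $\sC=\{\C/\Lambda\}$, conditions (M3) and (M4) generate the Chabauty topology on discrete subgroups. By \cite{HP} (see \cite[\S4]{BHK}), the map $(g_2,g_3)$ is a homeomorphism
\begin{equation}\label{eq:HP}
(\sC,\sC\cap\sN)\longrightarrow(\C^2,\Sigma).
\end{equation}
The curve $\Sigma$ is closed and homeomorphic to $\R^2$, so it is a retract of $\C^2$. Since $\sM=\sC\cup\sN$, it follows that $\sN$ is a retract of $\sM$.
\end{proof}

\section{Recognizing the Hilbert cube}\label{sect:cube}

A closed subset $A$ of an ANR $Y$ is a \emph{Z-set} if every map from a finite-dimensional cube to $Y$ can be approximated by maps which miss $A$. For $\sY=\tM$ or $\sY=\sN$, write $\sY\cup\{O\}$ for the one-point compactification.

\begin{theorem}\label{thm:cube}
Both $\tM\cup\{O\}$ and $\sN\cup\{O\}$ are homeomorphic to $\Q$. The set $(\sC\cap\sN)\cup\{O\}$ is a Z-set in $\sN\cup\{O\}$.
\end{theorem}

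We use three results from infinite-dimensional topology.
\begin{enumerate}
\item[(Z1)] A closed subset $A$ of an ANR $Y$ is a Z-set if each point of $A$ has arbitrarily small open neighborhoods $U$ for which $U\sm A\to U$ is a weak homotopy equivalence. In this case $Y\sm A\to Y$ is a homotopy equivalence. See \cite{EK} and \cite[\S2]{T1}.
\item[(Z2)] A compact AR is homeomorphic to $\Q$ if, for every $n$, any two maps of $[0,1]^n$ into it can be approximated by maps with disjoint images \cite{T2}.
\item[(Z3)] Every homeomorphism between Z-sets of $\Q$ extends to a homeomorphism of $\Q$. This is due to Anderson; see \cite[Chapter 6]{vM}.
\end{enumerate}

\subsection{Removing the complete surfaces}
Let $\sI=\sM\sm\sC$ be the open set of incomplete surfaces.

\begin{lemma}\label{lem:incomplete}
The space $\sI$ is contractible.
\end{lemma}
\begin{proof}
Given a compact family in $\sI$, choose $r$ less than the minimum of $\rho$ over its basepoints. The complement of $B_r$ in each surface is connected and incomplete. The Cutting Lemma, applied to the closure of $B_r$ and its boundary, deforms the family within $\sI$ to the constant family $B_r$. So $\sI$ is a weakly contractible ANR.
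\end{proof}

\begin{lemma}\label{lem:cylinders}
The complete cylinders form a Z-set in $\sN\sm\{\C\}$, and $\sN\sm\{\C\}$ is contractible.
\end{lemma}
\begin{proof}
Fix $v_0\ne0$, a small open ball $D$ about $v_0$, and a large number $R$. On $\C/v\Z$, let \emph{height} mean signed distance from the closed geodesic through $0$. Let $C_v$ be the closed cylinder between heights $-R$ and $R$, and put
$$U=\{T\in\sN:C_v\emb T\text{ for some }v\in D\}.$$
The vector $v$ is determined by $T$. By Propositions \ref{prop:convergence} and \ref{prop:charts}, it depends continuously on $T$, and the sets $U$ form a basis of open neighborhoods of $\C/v_0\Z$ in $\sN$.

We can lengthen either half of $C_v$ by inserting a flat cylinder of height $\lambda$. This is the case $k=0$ of \eqref{eq:stretch}, and it is continuous in $(T,\lambda)$ by Proposition \ref{prop:convergence}. Lengthening both halves and letting $\lambda\to\infty$ deforms $U$ within itself into $\{\C/v\Z:v\in D\}$. So $U$ is contractible.

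Let $U_+$ and $U_-$ consist of those $T\in U$ for which the upper, respectively lower, boundary circle of $C_v$ lies in an incomplete component of $T\sm C_v^\circ$. These sets are open, and their union is $U\sm\sC$. Each is preserved by passing to a connected open subsurface containing $C_v$.

Take a compact family in $U_+$. The embeddings of $C_v$ extend to slightly taller cylinders, uniformly over the family. By the Cutting Lemma we can cut all these surfaces along the circle at some fixed height $R'>R$. Then we lengthen the lower half to infinity. The result is the part of $\C/v\Z$ below height $R'$, which depends only on $v\in D$, and the deformation stays in $U_+$. So $U_+$ is weakly contractible, and likewise $U_-$. Cutting at both heights $\pm R'$ shows the same for $U_+\cap U_-$.

By the van Kampen, Mayer--Vietoris and Hurewicz theorems, $U\sm\sC$ is weakly contractible. Both assertions now follow from (Z1) and Lemma \ref{lem:incomplete}.
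\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $\sY$ be $\sN$ or $\tM$, and put $\sL=\sY\cap\{\rho=1\}$. Dilation identifies $\sY\sm\{\C\}$ with $\sL\times\R$. It identifies $\sY\cup\{O\}$ with the suspension of $\sL$, with vertices $\C$ and $O$. The space $\sY\sm\{\C\}$ is an ANR by Theorem \ref{thm:AR}, and it is contractible. For $\sN$ this is Lemma \ref{lem:cylinders}, and $\tM\sm\{\C\}$ is a retract of $\sI$ by passage to the universal cover. Hence $\sL$ is a compact AR, and so is its suspension.

Since $\sL$ is contractible, (Z1) shows that the two vertices form a Z-set. Using Lemma \ref{lem:cylinders} when $\sY=\sN$, we see that $(\sC\cap\sY)\cup\{O\}$ is a Z-set.

It remains to check the hypothesis of (Z2). We may assume that the two maps have images in $\sI\cap\sY$, and after a common dilation that these images lie in $\sX$. Compose the first map with the map $h_1$ of Theorem \ref{thm:approx}. Compose the second with the conjugate of $h_1$ by the rotation through $\pi/4$. If $\sY=\tM$, pass to universal covers afterward. These are arbitrarily good approximations in $\sI\cap\sY$. The metric completion of every surface in either image is a surface with non-empty polygonal boundary. The edges are horizontal or vertical in the first image, and have slope $\pm1$ in the second. So the images are disjoint.
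\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Since $\Sigma\times[0,\infty)\cong[0,1]^2\times[0,\infty)$, we have $\Sigma\times\Q^*\cong\Q^*$. So the one-point compactification of $\Sigma\times\Q^*$ is a Hilbert cube. The closure of $\Sigma\times\{0\}$ is a Z-set in it: a map can be pushed off the point at infinity, and then moved in the $[0,\infty)$ direction. By Theorem \ref{thm:cube} and (Z3), the homeomorphism $\sC\cap\sN\to\Sigma\times\{0\}$ from \eqref{eq:HP} extends to a homeomorphism $\sN\to\Sigma\times\Q^*$. Glue this to the homeomorphism $\sC\to\C^2\times\{0\}$. Since $\sC$ and $\sN$ are closed and cover $\sM$, the result is the required homeomorphism.
\end{proof}

\section{The canonical disk bundle}\label{sect:bundle}

Together with Theorem \ref{thm:cube}, the following completes the proof of Theorem \ref{thm:disk}.

\begin{theorem}\label{thm:bundle}
There is a homeomorphism $\tM\times\C\to\tE$ over $\tM$ which sends $\tM\times\{0\}$ to the set of basepoints.
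\end{theorem}

We exhaust the bundle by trivial closed disk bundles, and then argue as in Brown's theorem on monotone unions of cells \cite{Brown}. Let $\D$ be the open unit disk.

\begin{proof}
Dilation identifies $\tE$ with the pullback, under the retraction $\tM\to\tM\cap\sX$, of its restriction $E$ to the compact set $B=\tM\cap\sX$. So it suffices to trivialize $E$.

Let $u$ be as in Proposition \ref{prop:u}, and define a continuous function on $E$ by
$$w(p)=\max\Big(\frac1{u(p)},\ \Big|\int_o^p\omega\Big|\Big).$$
It has no local maximum on any fiber, and it is proper on each fiber. Properness is clear for the plane. Any other planar surface has no pole end, so it follows from Proposition \ref{prop:u}(2).

Fix $t$ larger than the values of $w$ at the basepoints. For $P\in B$, let $\Omega_{P,t}$ be the component of $P\cap\{w<t\}$ containing $o$. It is relatively compact. It is simply connected, since $w$ has no local maximum. Let $\phi_{P,t}:\D\to\Omega_{P,t}$ be the Riemann map with $\phi_{P,t}(0)=o$ and $\phi_{P,t}'(0)>0$.

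Given $P_0\in B$, choose a smooth closed disk $D\subset P_0$ whose interior contains $P_0\cap\{w\le t\}$. For $P$ near $P_0$ we have $D\emb P$, and $w>t$ on the image of $\partial D$. So the $\Omega_{P,t}$ can all be regarded as domains in $D^\circ$, which is conformally a plane domain. Since $\{w\ge t\}$ is a wall, they converge to $\Omega_{P_0,t}$ in the sense of kernels as $P\to P_0$. By Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Pommerenke}, the Riemann maps and their inverses converge locally uniformly. Thus $(P,z)\mapsto\phi_{P,t}(z)$ is a homeomorphism of $B\times\D$ onto an open subset of $E$.

These open sets increase to $E$ as $t\to\infty$. Since $B$ is compact, we can choose $t_n$ and $r_n<1$ inductively so that the maps
$$e_{n,P}(z)=\phi_{P,t_n}(r_nz)$$
satisfy $e_{n,P}(\overline\D)\subset e_{n+1,P}(\D)$ for all $P$, and so that the images of $B\times\overline\D$ eventually contain each compact subset of $E$.

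The map $\psi=e_{n+1,P}^{-1}\circ e_{n,P}$ is univalent near $\overline\D$. It takes $\overline\D$ into $\D$, with $\psi(0)=0$ and $\psi'(0)>0$. By the Schwarz lemma, the maps $\psi(\tau z)/\tau$ form an isotopy within $\D$ from $\psi'(0)z$ to $\psi$. Precede it by the linear isotopy from $z/2$ to $\psi'(0)z$. Cut off the velocity field of this isotopy outside the moving disk, uniformly in $P\in B$, and integrate. We obtain diffeomorphisms $k_{n,P}$ of $\overline\D$, continuous in $P$, which are the identity on $\partial\D$ and satisfy $k_{n,P}(z/2)=\psi(z)$ for $z\in\overline\D$.

The map $e_{n+1,P}\circ k_{n,P}$ takes the annulus $\{1/2\le|z|\le1\}$ onto $e_{n+1,P}(\overline\D)\sm e_{n,P}(\D)$. For $|\zeta|=1$, it sends $\zeta/2$ to $e_{n,P}(\zeta)$ and $\zeta$ to $e_{n+1,P}(\zeta)$. Identify this annulus radially with $\{n\le|z|\le n+1\}$, and use $e_{1,P}$ on $\overline\D$. These maps fit together to a continuous proper bijection $B\times\C\to E$ over $B$, which is the required homeomorphism.
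\end{proof}

\end{document}
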